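\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\Q{\mathcal{Q}}
\def\RSO{\mathcal{R}}
\def\I{\mathbf{I}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\supp{\operatorname{supp}}
\def\dv{\operatorname{div}}

\begin{document}

\title[A short proof of the Wolff energy criterion]
{A short proof of the Wolff energy criterion for the Riesz transform of
codimension smaller than one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d\geq 2$ and $d-1<s<d$. Jaye, Nazarov, Reguera, and Tolsa proved that the
$s$-Riesz transform of a non-atomic measure $\mu$ in $\R^d$ is bounded in
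$L^2(\mu)$ precisely when the Wolff energy of $\mu$ in each cube is controlled
by the mass of that cube. We give a short, self-contained proof. The difficult
implication is deduced from a cubic inequality for non-negative functions on a
torus. That inequality holds because the maximum principle forces every
minimizer of an associated functional to be constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq 2$ and $s\in(d-1,d)$, and write $K(x)=x/|x|^{s+1}$ for the $s$-Riesz
kernel in $\R^d$. The truncated Riesz transforms and the Wolff energy of a
measure $\nu$ are
\begin{gather*}
\RSO_\eps(\nu)(x)=\int_{|x-y|>\eps}K(x-y)\,d\nu(y),\\
\W(\nu)=\int_{\R^d}\int_0^\infty\Bigl(\frac{\nu(B(x,r))}{r^s}\Bigr)^2
\frac{dr}{r}\,d\nu(x).
\end{gather*}
The purpose of this paper is to give a new proof of the following theorem of
Jaye-Nazarov-Reguera-Tolsa \cite[Theorem 1.1]{JNRT}.

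\begin{thm}\label{main}
Let $s\in(d-1,d)$. For a non-negative, locally finite, non-atomic Borel measure
$\mu$ in $\R^d$, the following two conditions are equivalent.
\begin{enumerate}
\item[(i)] For some $A<\infty$, all $\eps>0$, and all $f\in L^2(\mu)$,
$$\|\RSO_\eps(f\mu)\|_{L^2(\mu)}\leq A\|f\|_{L^2(\mu)}.$$
\item[(ii)] For some $A<\infty$ and all cubes $Q\subset\R^d$,
$$\W(\chi_Q\mu)\leq A^2\mu(Q).$$
\end{enumerate}
The least admissible values of $A$ in \textup{(i)} and \textup{(ii)} are
comparable, with constants depending only on $d$ and $s$.
\end{thm}

The equivalence was discovered by Mateu-Prat-Verdera \cite{MPV} in the range
$s\in(0,1)$, where symmetrizing the kernel over three points produces a positive
quantity. For larger $s$ the positivity is lost. Symmetrization still gives an
upper bound, which is enough for (ii)$\Rightarrow$(i), see \cite{MPV,ENV1}. The
depth of the theorem lies in the implication (i)$\Rightarrow$(ii). For integer
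$s$ this implication is false, as one sees from the surface measure on an
$s$-plane.

Several weaker consequences of (i) preceded Theorem \ref{main}. Vihtil\"a
\cite{Vih} showed that the lower $s$-density of $\mu$ vanishes $\mu$-almost
everywhere, and Eiderman-Nazarov-Volberg \cite{ENV2} obtained the same for the
upper density. Jaye-Nazarov-Volberg \cite{JNV} quantified this by means of an
exponential potential, and Jaye-Nazarov \cite{JN} reached (ii) with a large power
of the density in place of its square. Reguera-Tolsa \cite{RT} obtained the
square for measures with uniformly disconnected support.

The proof in \cite{JNRT}, which is the only one known to us in the general case,
builds on this work. It selects cubes by two domination procedures and runs two
blow-up arguments that produce reflectionless measures. These measures are then
excluded with the help of a non-existence theorem from \cite{JN}, the $T(1)$
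theorem for suppressed kernels, the zero density theorem, and a variational
argument.

The proof below retains only the variational idea. We place a Littlewood-Paley
form of the whole Wolff energy inside the functional, and minimize over all
densities $0\leq g\leq 1$ on a torus. The maximum principle, applied at a single
point, then handles all scales and locations at once. We need no selection of
cubes, no blow-up, and no Calder\'on-Zygmund theory. The implication
(ii)$\Rightarrow$(i) is proved in the appendix, also without a $T(1)$ theorem.
Only textbook facts are used without proof.

Let us indicate which ideas are borrowed. Applying the maximum principle for the
fractional Laplacian to the first variation of a Riesz transform energy is the
idea of Eiderman-Nazarov-Volberg \cite{ENV2}. It is also used in
\cite{JNV,RT,JNRT}, and our existence proof for the minimizer follows the one in
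\cite{JNRT}. The identity \eqref{cc} underlies the inequality of
C\'ordoba-C\'ordoba \cite{CC}, and the use of its remainder to absorb other terms
is familiar from Constantin-Vicol \cite{CV}. Proving an inequality by showing
that its Euler-Lagrange equation has only constant solutions is a classical
strategy for Sobolev inequalities on compact manifolds, see for instance
\cite{BV}. Lemmas \ref{dyadic}, \ref{growth}, \ref{besov}, and \ref{upper} are
known or standard, and we prove them for completeness.

\part*{Part 0: Preliminaries}

\section{Notation}

Throughout the paper,
$$\sigma=d-s\in(0,1),\qquad \alpha=1+\sigma\in(1,2).$$
Note that $s>1$. The letter $C$ denotes a positive constant that depends only on
$d$ and $s$ and may change between occurrences. Measures are non-negative,
locally finite, and Borel, and $m_d$ is the Lebesgue measure. Balls are open, and
we put $\theta_\nu(x,r)=\nu(B(x,r))/r^s$.

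\subsection{The dyadic form of the Wolff energy}
Let $\Q$ be the lattice of half-open dyadic cubes. For $Q\in\Q$, we write
$\ell(Q)$ for its sidelength and $3Q$ for its concentric triple.

\begin{lem}\label{dyadic}
For every measure $\nu$, the three quantities
$$\W(\nu),\qquad \sum_{Q\in\Q}\frac{\nu(Q)^3}{\ell(Q)^{2s}},\qquad
\sum_{Q\in\Q}\frac{\nu(3Q)^3}{\ell(Q)^{2s}}$$
are comparable, with constants depending only on $d$ and $s$.
\end{lem}

\begin{proof}
Let $x\in Q$ and $\ell=\ell(Q)$. Then $Q\subset B(x,r)$ for
$r\in(\sqrt d\,\ell,2\sqrt d\,\ell]$, while $B(x,r)\subset 3Q$ for
$r\in(\ell/2,\ell]$. Hence
$$\frac1C\sum_{Q\ni x}\frac{\nu(Q)^2}{\ell(Q)^{2s}}
\leq\int_0^\infty\theta_\nu(x,r)^2\frac{dr}{r}
\leq C\sum_{Q\ni x}\frac{\nu(3Q)^2}{\ell(Q)^{2s}}.$$
Integration against $\nu$ places $\W(\nu)$ between constant multiples of the two
sums in the lemma. These sums are comparable, since $3Q$ consists of $3^d$ dyadic
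cubes of the same size as $Q$.
\end{proof}

\subsection{Frequency blocks}
We use the Fourier transform $\wh u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. For a
Schwartz function $\psi$ and $j\in\Z$, put $\psi_j=2^{jd}\psi(2^j\,\cdot\,)$.
Fix a real radial Schwartz function $\eta$ with
$$\wh\eta\geq0,\qquad \supp\wh\eta\subset\{\tfrac12\leq|\xi|\leq2\},\qquad
\sum_{j\in\Z}\wh\eta(2^{-j}\xi)=1\quad(\xi\neq0).$$
Define an odd $\R^d$-valued Schwartz function $\kappa$ by
$\wh\kappa(\xi)=i\xi|\xi|^{-\alpha}\wh\eta(\xi)$. Then
\begin{equation}\label{symbol}
\sum_{j\in\Z}2^{-j\sigma}\wh\kappa(2^{-j}\xi)=i\xi|\xi|^{-\alpha}
\qquad(\xi\neq0).
\end{equation}
We have $K=-\frac1{s-1}\nabla|x|^{\alpha-d}$, and the Fourier transform of
$|x|^{\alpha-d}$ is a positive multiple of $|\xi|^{-\alpha}$
\cite[Chapter V, \S1]{St}. So there is $b=b(d,s)\neq0$ such that
\begin{equation}\label{Kblocks}
\sum_{j\in\Z}2^{-j\sigma}\kappa_j*f=b\,K*f
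\quad\text{pointwise, for }f\in C_0^\infty(\R^d).
\end{equation}

\subsection{Operators on the torus}
For $L>0$, let $\T=\R^d/L\Z^d$. We regard functions on $\T$ as periodic functions
on $\R^d$. The symbol $\int_\T$ means the Lebesgue integral over one period cell,
but \emph{convolutions are always taken over $\R^d$}.

The periodic Riesz transform of $g\in L^\infty(\T)$ is
\begin{equation}\label{Tdef}
Tg=k*g,\qquad\text{where}\quad k=\sum_{j:\,2^jL\geq1}2^{-j\sigma}\kappa_j.
\end{equation}
The kernel $k$ is odd. Since $\sigma>0$, the series converges in $L^1(\R^d)$, and
so $Tg$ is continuous. For a vector field $G$, we set
$T\cdot G=\sum_{m=1}^d k^{(m)}*G^{(m)}$, where superscripts denote components.

The terms of \eqref{symbol} with $2^jL<1$ vanish at every frequency
$\xi\in\frac{2\pi}{L}\Z^d$. Hence $T$ acts on Fourier series with the symbol
$i\xi|\xi|^{-\alpha}$ for $\xi\neq0$, and it annihilates constants. Writing
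$\Lambda^\beta=(-\Delta)^{\beta/2}$ for the operator with symbol $|\xi|^\beta$,
we obtain, for smooth $g$ and $G$,
\begin{equation}\label{rules}
\Lambda^\alpha Tg=\nabla g,\qquad \Lambda^\alpha(T\cdot G)=\dv G,\qquad
\dv Tg=-\Lambda^{2-\alpha}g.
\end{equation}

If $0<\beta<2$ and $u\in C^\infty(\T)$, then
\begin{equation}\label{fraclap}
\Lambda^\beta u(x)=c_\beta\,\mathrm{p.v.}\!\int_{\R^d}
\frac{u(x)-u(x+z)}{|z|^{d+\beta}}\,dz,
\end{equation}
where $c_\beta>0$ depends only on $d$ and $\beta$. To verify this, expand $u$ in
its Fourier series and note that $\int(1-\cos(\xi\cdot z))|z|^{-d-\beta}dz$ is a
positive multiple of $|\xi|^\beta$. In particular, $\Lambda^\beta u\geq0$ at any
point where a real function $u$ attains its global maximum.

\section{A statement for smooth densities}\label{revised}

We shall derive the implication (i)$\Rightarrow$(ii) from the following
inequality, whose proof occupies Parts I and II.

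\begin{thm}\label{smooth}
For every non-negative $f\in C_0^\infty(\R^d)$,
$$\W(fm_d)\leq C\int_{\R^d}|K*f|^2f\,dm_d.$$
\end{thm}

First we need the usual growth estimate, see \cite{Dav}. The short argument for
$s>1$ given here is the one in \cite{JNRT}.

\begin{lem}\label{growth}
If $\mu$ is non-atomic and satisfies \textup{(i)}, then
$\theta_\mu(x_0,r)\leq2^sA$ for all $x_0\in\R^d$ and $r>0$.
\end{lem}

\begin{proof}
Put $B=B(x_0,r)$. Since $K$ is odd and $K(x)\cdot x=|x|^{1-s}$,
$$\iint\limits_{\substack{B\times B\\|x-y|>\eps}}
\frac{d\mu(x)\,d\mu(y)}{|x-y|^{s-1}}
=2\int_B(x-x_0)\cdot\RSO_\eps(\chi_B\mu)(x)\,d\mu(x)\leq2rA\mu(B).$$
The diagonal is $\mu\times\mu$-null, so letting $\eps\to0$ gives
$(2r)^{1-s}\mu(B)^2\leq2rA\mu(B)$.
\end{proof}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)}, assuming Theorem \ref{smooth}]
Let $\nu$ be any compactly supported measure. Fix a non-negative
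$\phi\in C_0^\infty(B(0,1))$ with integral $1$, and put
$\phi^\eps=\eps^{-d}\phi(\cdot/\eps)$ and $f=\phi^\eps*\nu$.

If $|x-z|\leq\eps$, then for every $y\in\R^d$,
$$\bigl|(K*\phi^\eps)(x-y)-K(z-y)\chi_{\{|z-y|>\eps\}}\bigr|
\leq\frac{C\eps}{(\eps+|z-y|)^{s+1}}.$$
Indeed, both terms on the left have size at most $C\eps^{-s}$, because $s<d$.
This settles the case $|z-y|\leq4\eps$. In the other case, use the bound
$|\nabla K|\leq C|z-y|^{-s-1}$ on $B(z-y,2\eps)$. Integrating in $y$, we find
that $|K*f(x)-\RSO_\eps(\nu)(z)|\leq CH_\eps(z)$, where
$$H_\eps(z)=\int\frac{\eps\,d\nu(y)}{(\eps+|z-y|)^{s+1}}
=(s+1)\int_0^\infty\theta_\nu(z,\eps t)\frac{t^s\,dt}{(1+t)^{s+2}}.$$
Consequently,
\begin{align*}
\int|K*f|^2f\,dm_d&=\iint|K*f(x)|^2\phi^\eps(x-z)\,dx\,d\nu(z)\\
&\leq C\int\bigl(|\RSO_\eps(\nu)|^2+H_\eps^2\bigr)\,d\nu.
\end{align*}

On the other hand, $\nu(Q)\leq\int_{3Q}f\,dm_d$ whenever $\ell(Q)\geq\eps$. By
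Lemma \ref{dyadic},
$$\sum_{Q\in\Q:\,\ell(Q)\geq\eps}\frac{\nu(Q)^3}{\ell(Q)^{2s}}\leq C\W(fm_d).$$
We apply Theorem \ref{smooth} and let $\eps\to0$ to arrive at
\begin{equation}\label{general}
\W(\nu)\leq C\liminf_{\eps\to0}\int\bigl(|\RSO_\eps(\nu)|^2+H_\eps^2\bigr)\,d\nu.
\end{equation}

Now take $\nu=\chi_E\mu$, where $E$ is a cube, or indeed any bounded Borel set.
Condition (i) gives $\int|\RSO_\eps(\nu)|^2d\nu\leq A^2\mu(E)$, and Lemma
\ref{growth} gives $H_\eps\leq CA$. Thus $\W(\chi_E\mu)\leq CA^2\mu(E)$.
\end{proof}

\section{The general scheme: An inequality on the torus}

Our main goal is the following proposition.

\begin{prop}\label{torus}
There is $\lambda=\lambda(d,s)>0$ such that for every period $L>0$, every finite
set $J\subset\Z$, and every non-negative $g\in L^\infty(\T)$,
\begin{equation}\label{torusineq}
\lambda\sum_{j\in J}2^{-2j\sigma}\int_\T|\eta_j*g|^3\leq\int_\T|Tg|^2g.
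\end{equation}
\end{prop}

In Part I we check that Proposition \ref{torus} implies Theorem \ref{smooth}. The
proposition itself is proved in Part II, along the following lines.

We minimize the right hand side of \eqref{torusineq} minus the left hand side,
plus a small multiple of $\int_\T g^2$. The added term makes the minimizer $g$ a
\emph{non-increasing function} of the first variation $F$ of the other two terms.
So $g$ is smallest at a point $x_0$ where $F$ is largest. Such a point exists
because $\T$ is compact. A computation shows that, for small $\lambda$,
$$\Lambda^\alpha F\leq2g\,\Lambda^{2-\alpha}g-\tfrac12\Gamma(Tg),$$
where $\Gamma(Tg)$ is positive everywhere unless $g$ is constant. At $x_0$ we
have $\Lambda^\alpha F\geq0$ and $g\,\Lambda^{2-\alpha}g\leq0$. Therefore $g$ is
constant, and on constants the functional is non-negative.

The argument uses \eqref{fraclap} with both $\beta=\alpha$ and $\beta=2-\alpha$,
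and this requires $s>d-1$. We make no claim about smaller values of $s$.

\part*{Part I: The passage to the torus}

\section{The Wolff energy and the frequency blocks}

The next lemma is a standard relative of Wolff's inequality, cf.
\cite[Chapter 4]{AH}.

\begin{lem}\label{besov}
For every non-negative $f\in C_0^\infty(\R^d)$,
$$\W(fm_d)\leq C\sum_{j\in\Z}2^{-2j\sigma}\|\eta_j*f\|_{L^3(\R^d)}^3.$$
\end{lem}

\begin{proof}
Fix a Schwartz function $\varphi\geq0$ with $\varphi\geq1$ on $[-1,1]^d$ and
$\supp\wh\varphi\subset B(0,1)$. One may take a large multiple of $u^2$, where
$\wh u$ is an even non-negative bump supported close to the origin.

If $x\in Q\in\Q$ and $\ell(Q)=2^{-j}$, then
$\int_Qf\,dm_d\leq2^{-jd}\varphi_j*f(x)$. We cube this inequality, average over
$x\in Q$, and sum over $Q$. By Lemma \ref{dyadic},
$$\W(fm_d)\leq C\sum_{j\in\Z}2^{-2j\sigma}\|\varphi_j*f\|_3^3.$$
Comparing Fourier transforms gives
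$\varphi_j*f=\sum_{i\leq j}\varphi_j*\eta_i*f$ pointwise. Therefore
$$2^{-2j\sigma/3}\|\varphi_j*f\|_3\leq
C\sum_{i\leq j}2^{-2(j-i)\sigma/3}\Bigl(2^{-2i\sigma/3}\|\eta_i*f\|_3\Bigr),$$
and Young's inequality $\ell^1*\ell^3\subset\ell^3$ finishes the proof.
\end{proof}

\section{Periodization}

\begin{proof}[Proof of Theorem \ref{smooth}, assuming Proposition \ref{torus}]
Let $L$ be so large that $\supp f$ lies in $Q_L=(-L/2,L/2)^d$, and put
$f^L=\sum_{n\in\Z^d}f(\cdot+Ln)$. Then $0\leq f^L\leq\|f\|_\infty$, and $f^L=f$
on $Q_L$. Hence $u*f^L\to u*f$ pointwise as $L\to\infty$, for each fixed
$u\in L^1(\R^d)$.

If $2^jL\geq1$, then the points $2^j(x+Ln)$, $n\in\Z^d$, are $1$-separated, and
so $\sum_n|\kappa_j(x+Ln)|\leq C2^{jd}$. For such $j$ it follows that
$$|\kappa_j*f^L|\leq C\min\bigl(\|f\|_\infty,\,2^{jd}\|f\|_1\bigr).$$
Since $\sum_{j\in\Z}2^{-j\sigma}\min(1,2^{jd})<\infty$, we may pass to the limit
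term by term in the series for $Tf^L$ given by \eqref{Tdef}. By \eqref{Kblocks},
$Tf^L\to b\,K*f$ pointwise and boundedly. Thus
$$\int_\T|Tf^L|^2f^L=\int_{\R^d}|Tf^L|^2f\,dm_d\longrightarrow
b^2\int_{\R^d}|K*f|^2f\,dm_d.$$
Apply \eqref{torusineq} to $f^L$, and use Fatou's lemma for the functions
$\chi_{Q_L}|\eta_j*f^L|^3$. We get
$$\lambda\sum_{j\in J}2^{-2j\sigma}\|\eta_j*f\|_3^3
\leq b^2\int_{\R^d}|K*f|^2f\,dm_d$$
for every finite $J\subset\Z$. Lemma \ref{besov} now yields the theorem.
\end{proof}

\part*{Part II: The non-existence of a non-constant minimizer}

\section{Step I: The variational argument}

Fix $L>0$, a finite set $J\subset\Z$, and $\delta>0$. In this section $\lambda>0$
is arbitrary. It will be chosen at the end of Section \ref{pointwise}.

\subsection{The functional}
On the convex set $\mathcal A=\{g\in L^\infty(\T):0\leq g\leq1\}$, consider
$$\I(g)=\int_\T\Bigl[\,|Tg|^2g-\lambda\sum_{j\in J}2^{-2j\sigma}|\eta_j*g|^3
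+\frac\delta2\,g^2\Bigr].$$

\begin{lem}\label{exists}
The functional $\I$ attains its minimum on $\mathcal A$.
\end{lem}

\begin{proof}
Since $k$ and $\eta_j$ are integrable, $\I$ is bounded on $\mathcal A$. Take a
minimizing sequence $g_n$ that converges weak-$*$ to some $g\in\mathcal A$. Then
$Tg_n\to Tg$ and $\eta_j*g_n\to\eta_j*g$ pointwise and boundedly. In particular,
$|Tg_n|^2\to|Tg|^2$ in $L^1(\T)$. So the first two terms of $\I(g_n)$ converge to
those of $\I(g)$. The third term is weakly lower semicontinuous, and hence $g$ is
a minimizer.
\end{proof}

\subsection{The first variation}
For real $g\in L^\infty(\T)$, define
\begin{align*}
P(g)&=|Tg|^2-2\,T\cdot(g\,Tg),\\
S(g)&=3\sum_{j\in J}2^{-2j\sigma}\,\eta_j*\bigl(|\eta_j*g|\,(\eta_j*g)\bigr),\\
F(g)&=P(g)-\lambda S(g).
\end{align*}
The function $S(g)$ is always smooth, $F(g)$ is smooth if $g$ is, and the map
$g\mapsto F(g)$ is continuous from $L^\infty(\T)$ to $C(\T)$. Because $k$ is odd
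and $\eta$ is even,
\begin{equation}\label{derivative}
\frac{d}{dt}\Big|_{t=0}\I(g+tu)=\int_\T\bigl(F(g)+\delta g\bigr)u
\qquad\text{for real }u\in L^\infty(\T).
\end{equation}

\begin{lem}\label{euler}
Let $g$ minimize $\I$ on $\mathcal A$. After modification on a null set, $g$
satisfies
\begin{equation}\label{EL}
g=\min\bigl(1,\max(0,-F(g)/\delta)\bigr)\quad\text{everywhere on }\T,
\end{equation}
and $g$ is Lipschitz continuous.
\end{lem}

\begin{proof}
Write $F=F(g)$, and let $h\in\mathcal A$ be the right hand side of \eqref{EL}.
Minimality and \eqref{derivative} give $\int_\T(F+\delta g)(h-g)\geq0$. By
considering the cases $h=0$, $0<h<1$, and $h=1$, we also see that
$(F+\delta h)(g-h)\geq0$ almost everywhere. Adding the two inequalities yields
$-\delta\int_\T(h-g)^2\geq0$, which proves \eqref{EL}.

For $z\in\R^d$, put $\omega(u)=\sup_x|u(x+z)-u(x)|$. Let
$N=\|k\|_{L^1(\R^d)}$ and $\tau=\delta/(12N)$. The kernel $k$ is the sum of a
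Schwartz function and a function of $L^1$ norm at most $\tau$. So there is $M$,
independent of $z$, such that
$$\omega(Tu)\leq\tau\,\omega(u)+M|z|\,\|u\|_\infty$$
for every $u\in C(\T)$, and the same holds for $T\cdot u$ when $u$ is a vector
field.

The field $V=Tg$ satisfies $|V|\leq N$ and $\omega(V)\leq N\omega(g)$, whence
$\omega(gV)\leq2N\omega(g)$. Using \eqref{EL} and the smoothness of $S(g)$, we
obtain
\begin{align*}
\delta\,\omega(g)\leq\omega(F)
&\leq2N\omega(Tg)+2\,\omega\bigl(T\cdot(gV)\bigr)+\lambda\,\omega(S(g))\\
&\leq6N\tau\,\omega(g)+M'|z|=\frac\delta2\,\omega(g)+M'|z|,
\end{align*}
with $M'$ independent of $z$. As $\omega(g)$ is finite,
$\omega(g)\leq2M'|z|/\delta$.
\end{proof}

The Lipschitz constant depends on $L$, $J$, and $\delta$. This is harmless, since
it will only be used to justify a passage to the limit.

\section{Step II: The fractional Laplacian of the first variation}\label{pointwise}

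For a Lipschitz vector field $V$ on $\T$, set
$$\Gamma(V)(x)=c_\alpha\int_{\R^d}\frac{|V(x+z)-V(x)|^2}{|z|^{d+\alpha}}\,dz.$$
The integral converges because $0<\alpha<2$. If it vanishes at even one point
$x$, then $V$ is constant.

\begin{lem}\label{identity}
For every real $g\in C^\infty(\T)$,
$$\Lambda^\alpha P(g)=2g\,\Lambda^{2-\alpha}g-\Gamma(Tg).$$
\end{lem}

\begin{proof}
Put $V=Tg$. Insert the equality $|v|^2-|w|^2=2v\cdot(v-w)-|v-w|^2$, with $v=V(x)$
and $w=V(x+z)$, into \eqref{fraclap}. This gives
\begin{equation}\label{cc}
\Lambda^\alpha\bigl(|V|^2\bigr)=2V\cdot\Lambda^\alpha V-\Gamma(V).
\end{equation}
By the three formulas in \eqref{rules},
\begin{align*}
\Lambda^\alpha P(g)&=2V\cdot\nabla g-\Gamma(V)-2\dv(gV)\\
&=-2g\dv V-\Gamma(V)=2g\,\Lambda^{2-\alpha}g-\Gamma(V).\qedhere
\end{align*}
\end{proof}

The remainder $\Gamma(Tg)$ controls the contribution of the Wolff energy
pointwise.

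\begin{lem}\label{absorb}
There is $C_1=C_1(d,s)>0$, independent of $L$ and $J$, such that for every real
$g\in C^\infty(\T)$,
$$|\Lambda^\alpha S(g)|\leq C_1\Gamma(Tg)\quad\text{on }\T.$$
\end{lem}

\begin{proof}
Since $\wh\eta$ is supported in an annulus, the formulas
$$\wh\psi(\xi)=-i\xi|\xi|^{\alpha-2}\wh\eta(\xi),\qquad
\wh\zeta(\xi)=|\xi|^\alpha\wh\eta(\xi)$$
define Schwartz functions, and $\int\psi\,dm_d=0$. Put $V=Tg$ and fix $x$. We
have
$$\wh\psi(2^{-j}\xi)\cdot i\xi|\xi|^{-\alpha}=2^{-j\sigma}\wh\eta(2^{-j}\xi).$$
Together with the mean zero property of $\psi$, this shows that for every $y$,
$$2^{-j\sigma}\,\eta_j*g(y)
=\int_{\R^d}\psi_j(y-w)\cdot\bigl(V(w)-V(x)\bigr)\,dw.$$
Set $h=|V-V(x)|^2$. The Cauchy-Schwarz inequality yields
$$2^{-2j\sigma}|\eta_j*g|^2\leq\|\psi\|_1\,\bigl(|\psi_j|*h\bigr).$$
Next, $\Lambda^\alpha(\eta_j*u)=2^{j\alpha}\zeta_j*u$ for every
$u\in L^\infty(\T)$. With $\rho=|\zeta|*|\psi|$, we conclude that
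\begin{align*}
|\Lambda^\alpha S(g)(x)|
&\leq C\sum_{j\in J}2^{j\alpha}\bigl(|\zeta_j|*|\psi_j|*h\bigr)(x)\\
&\leq C\int_{\R^d}\Bigl[\sum_{j\in\Z}2^{j(d+\alpha)}\rho(2^jz)\Bigr]h(x-z)\,dz.
\end{align*}
Since $\rho(z)\leq C\min(1,|z|^{-d-2})$, the sum in brackets is at most
$C|z|^{-d-\alpha}$. The last integral is therefore at most $C\,\Gamma(V)(x)$.
\end{proof}

We now fix $\lambda=1/(2C_1)$. Lemmas \ref{identity} and \ref{absorb} combine to
give
\begin{equation}\label{key}
\Lambda^\alpha F(g)\leq2g\,\Lambda^{2-\alpha}g-\tfrac12\Gamma(Tg)
\qquad\text{for every real }g\in C^\infty(\T).
\end{equation}

\section{Step III: The maximum principle}

\begin{lem}\label{constant}
With this choice of $\lambda$, every minimizer $g$ of $\I$ on $\mathcal A$ is
constant.
\end{lem}

\begin{proof}
By Lemma \ref{euler}, we may assume that $g$ is Lipschitz and satisfies
\eqref{EL}. Let $g_n\in C^\infty(\T)$ be standard mollifications of $g$. Then
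$g_n\to g$, $Tg_n\to Tg$, and $F(g_n)\to F(g)$ uniformly. The Lipschitz constants
of $g_n$ and $Tg_n$ are bounded independently of $n$.

Let $x_n\in\T$ be a point of global maximum of $F(g_n)$. Along a subsequence,
$x_n$ converges to a point $x_0$, which is then a point of global maximum of
$F(g)$. In view of \eqref{EL},
\begin{equation}\label{minpoint}
g(x_0)=\min_\T g\geq0.
\end{equation}

We have $\Lambda^\alpha F(g_n)(x_n)\geq0$. Hence \eqref{key} and \eqref{fraclap}
show that
$$\Gamma(Tg_n)(x_n)\leq4c_{2-\alpha}\,g_n(x_n)\int_{\R^d}
\frac{g_n(x_n)-g_n(x_n+z)}{|z|^{d+2-\alpha}}\,dz.$$
The integrands on the left and on the right are dominated by fixed multiples of
$$\frac{\min(1,|z|^2)}{|z|^{d+\alpha}}\qquad\text{and}\qquad
\frac{\min(1,|z|)}{|z|^{d+2-\alpha}},$$
respectively. Both are integrable, as $1<\alpha<2$. Letting $n\to\infty$ and then
using \eqref{minpoint}, we get
$$\Gamma(Tg)(x_0)\leq4c_{2-\alpha}\,g(x_0)\int_{\R^d}
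\frac{g(x_0)-g(x_0+z)}{|z|^{d+2-\alpha}}\,dz\leq0.$$
Thus $Tg$ is constant. The symbol of $T$ does not vanish at any non-zero
frequency, so $g$ is constant as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Both $T$ and convolution with $\eta_j$ annihilate constants, so $\I$ is
non-negative on constants. By Lemmas \ref{exists} and \ref{constant}, $\I\geq0$
on all of $\mathcal A$. This is true for each $\delta>0$, with the same
$\lambda$. Letting $\delta\to0$ gives \eqref{torusineq} for every
$g\in\mathcal A$. Both sides of \eqref{torusineq} are homogeneous of degree
three, so it holds for all bounded $g\geq0$.
\end{proof}

This establishes Theorem \ref{smooth}, and with it the implication
(i)$\Rightarrow$(ii) of Theorem \ref{main}.

\appendix

\part*{Appendix}

\section{The sufficiency of the Wolff energy condition}

We start with the upper bound from \cite{MPV,ENV1}, which rests on the
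symmetrization technique of Melnikov and Verdera \cite{MV}.

\begin{lem}\label{upper}
For every finite measure $\nu$ and every $\eps>0$,
$$\int|\RSO_\eps(\nu)|^2\,d\nu\leq C\W(\nu).$$
\end{lem}

\begin{proof}
We may assume that $\W(\nu)<\infty$, so that $\nu$ has no atoms. The kernel
$\wt K(x)=x/\max(|x|,\eps)^{s+1}$ is odd, bounded, and Lipschitz. It satisfies
$|\wt K(x)|\leq|x|^{-s}$, and $|\nabla\wt K(x)|\leq C|x|^{-s-1}$ almost
everywhere. Since
$$|\RSO_\eps(\nu)(x)-\wt K*\nu(x)|^2
\leq\Bigl(\frac{\nu(\overline{B(x,\eps)})}{\eps^s}\Bigr)^2
\leq C\int_\eps^{2\eps}\theta_\nu(x,r)^2\frac{dr}{r},$$
it is enough to estimate $\wt K*\nu$. We have
$3\int|\wt K*\nu|^2d\nu=\iiint p\,d\nu\,d\nu\,d\nu$, where
$$p(x,y,z)=\wt K(x-y)\cdot\bigl[\wt K(x-z)-\wt K(y-z)\bigr]
+\wt K(z-x)\cdot\wt K(z-y)$$
is symmetric in its three variables. So we need only integrate $|p|$ over the
region $0<|x-y|\leq|x-z|\leq|y-z|$.

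In this region, the segment $[x,y]$ is at distance at least $|x-z|/2$ from $z$.
The kernel bounds and the inequality $s>1$ then give
$$|p(x,y,z)|\leq C|x-y|^{1-s}|x-z|^{-s-1}.$$
Fix $x$, and split the ranges of $y$ and $z$ into dyadic annuli centred at $x$.
The integral in $y$ and $z$ is at most
\begin{align*}
C\sum_{i\leq j}2^{i-j}\theta_\nu(x,2^i)\,\theta_\nu(x,2^j)
&\leq C\sum_{j\in\Z}\theta_\nu(x,2^j)^2\\
&\leq C\int_0^\infty\theta_\nu(x,r)^2\frac{dr}{r}.
\end{align*}
Integration in $x$ completes the proof.
\end{proof}

At this point one usually appeals to the non-homogeneous $T(1)$ theorem. We use
instead that Lemma \ref{upper} is a cubic inequality, which leads directly to a
bound in $L^3(\mu)$.

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)}]
We only need (ii) for $Q\in\Q$. The convention about the boundaries of cubes is
immaterial: (ii) passes from open to closed cubes by approximation from outside,
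and from closed to half-open cubes by monotone convergence.

Put $a_Q=\mu(Q)^3\ell(Q)^{-2s}$. By (ii) and Lemma \ref{dyadic},
\begin{equation}\label{carleson}
\sum_{Q\in\Q:\,Q\subset Q'}a_Q\leq CA^2\mu(Q')\qquad\text{for every }Q'\in\Q.
\end{equation}
In particular $\mu(Q)\leq CA\,\ell(Q)^s$, and so
$\int_{|x-y|>\eps}|x-y|^{-sq}d\mu(y)<\infty$ for every $q>1$. Thus, for fixed $x$
and $1<p<\infty$, the value $\RSO_\eps(f\mu)(x)$ is well defined and depends
continuously on $f\in L^p(\mu)$. By Fatou's lemma, an $L^p(\mu)$ bound for this
operator need only be checked on bounded functions with compact support.

Next we recall the proof of the Carleson embedding theorem. Let $u\geq0$ be
bounded with compact support. Let $u_Q$ be its $\mu$-average over $Q$, with
$u_Q=0$ if $\mu(Q)=0$, and let $u^*=\sup_{Q\in\Q}u_Q\chi_Q$. Apply
\eqref{carleson} to the maximal cubes in any finite family of cubes with $u_Q>t$.
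This shows that $\sum_{Q:\,u_Q>t}a_Q\leq CA^2\mu(\{u^*>t\})$. We integrate
against $3t^2\,dt$ and use Doob's inequality
$\|u^*\|_{L^3(\mu)}\leq\frac32\|u\|_{L^3(\mu)}$ to obtain
\begin{equation}\label{embedding}
\W(u\mu)\leq C\sum_{Q\in\Q}a_Qu_Q^3\leq CA^2\|u\|_{L^3(\mu)}^3.
\end{equation}

Now let $f,h\geq0$ be bounded functions with compact support, each of $L^3(\mu)$
norm at most $1$, and put $u=f+h$. Lemma \ref{upper} and \eqref{embedding} yield
\begin{align*}
\int|\RSO_\eps(f\mu)|^2h\,d\mu
&\leq2\int|\RSO_\eps(u\mu)|^2u\,d\mu+2\int|\RSO_\eps(h\mu)|^2h\,d\mu\\
&\leq C\W(u\mu)+C\W(h\mu)\leq CA^2.
\end{align*}
Taking the supremum over $h$ gives $\|\RSO_\eps(f\mu)\|_{L^3(\mu)}^2\leq CA^2$.
By linearity, the operator $f\mapsto\RSO_\eps(f\mu)$ has norm at most $CA$ in
$L^3(\mu)$. Its kernel is antisymmetric, so by duality its norm in $L^{3/2}(\mu)$
is also at most $CA$. The Riesz-Thorin theorem, applied to each component, gives
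(i) with the constant $CA$.
\end{proof}

\begin{rem}
Let $\nu$ be a compactly supported measure for which $\theta_\nu$ is bounded. If
$\sup_\eps\int|\RSO_\eps(\nu)|^2d\nu$ is finite, then $\W(\nu)<\infty$ by
\eqref{general}. Hence $\theta_\nu(z,r)\to0$ as $r\to0$ for $\nu$-almost every
$z$, and $\int H_\eps^2\,d\nu\to0$ by dominated convergence. Applying
\eqref{general} again, together with Lemma \ref{upper}, we find that
$$\frac1C\,\W(\nu)\leq\sup_{\eps>0}\int|\RSO_\eps(\nu)|^2d\nu\leq C\W(\nu),$$
with $C$ independent of the bound on $\theta_\nu$. For $s\in(d-1,d)$ and compact
support, this is the comparability asked about in the introduction of \cite{CPT}.
\end{rem}

\begin{thebibliography}{JNRT}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[BV]{BV} M.-F. Bidaut-V\'eron and L. V\'eron,
\emph{Nonlinear elliptic equations on compact Riemannian manifolds and
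asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem[CPT]{CPT} V. Chousionis, L. Prat, and X. Tolsa,
\emph{Square functions of fractional homogeneity and Wolff potentials},
arXiv:1410.5272.

\bibitem[CV]{CV} P. Constantin and V. Vicol,
\emph{Nonlinear maximum principles for dissipative linear nonlocal operators and
applications}, Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem[CC]{CC} A. C\'ordoba and D. C\'ordoba,
\emph{A pointwise estimate for fractionary derivatives with applications to
partial differential equations}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003),
15316--15317.

\bibitem[Dav]{Dav} G. David,
\emph{Wavelets and Singular Integrals on Curves and Surfaces},
Lecture Notes in Math. \textbf{1465}, Springer, 1991.

\bibitem[ENV1]{ENV1} V. Eiderman, F. Nazarov, and A. Volberg,
\emph{Vector-valued Riesz potentials: Cartan-type estimates and related
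capacities}, Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 727--758.

\bibitem[ENV2]{ENV2} V. Eiderman, F. Nazarov, and A. Volberg,
\emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is
unbounded for $1<s<2$}, J. Anal. Math. \textbf{122} (2014), 1--23.

\bibitem[JN]{JN} B. Jaye and F. Nazarov,
\emph{Reflectionless measures for Calder\'on-Zygmund operators II: Wolff
potentials and rectifiability}, J. Eur. Math. Soc. \textbf{21} (2019), 549--583.

\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera, and X. Tolsa,
\emph{The Riesz transform of codimension smaller than one and the Wolff energy},
Mem. Amer. Math. Soc. \textbf{266} (2020), no. 1293; arXiv:1602.02821.

\bibitem[JNV]{JNV} B. Jaye, F. Nazarov, and A. Volberg,
\emph{The fractional Riesz transform and an exponential potential},
St. Petersburg Math. J. \textbf{24} (2013), 903--938.

\bibitem[MPV]{MPV} J. Mateu, L. Prat, and J. Verdera,
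\emph{The capacity associated to signed Riesz kernels, and Wolff potentials},
J. Reine Angew. Math. \textbf{578} (2005), 201--223.

\bibitem[MV]{MV} M. S. Melnikov and J. Verdera,
\emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on
Lipschitz graphs}, Internat. Math. Res. Notices (1995), no. 7, 325--331.

\bibitem[RT]{RT} M. C. Reguera and X. Tolsa,
\emph{Riesz transforms of non-integer homogeneity on uniformly disconnected
sets}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7045--7095.

\bibitem[St]{St} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem[Vih]{Vih} M. Vihtil\"a,
\emph{The boundedness of Riesz $s$-transforms of measures in $\R^n$},
Proc. Amer. Math. Soc. \textbf{124} (1996), 3797--3804.

\end{thebibliography}

\end{document}
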